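\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal O}
\newcommand{\calJ}{\mathcal J}
\newcommand{\rH}{\mathrm H}
\newcommand{\bH}{\mathbb H}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Sp}{\operatorname{Sp}}

\title[Plurigenera of $p$-adic rigid spaces]{Invariance of plurigenera for $p$-adic rigid spaces with smooth fixed divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

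\begin{document}

\begin{abstract}
Let $X$ be a smooth proper rigid space over a $p$-adic field, with no polarization of any kind. Suppose that the pluricanonical systems of $X$ have a base point free moving part, and a fixed part with smooth support and arbitrary multiplicities. We prove that all plurigenera of $X$ are invariant under small deformations. The fixed divisor is not assumed to be contractible or uniruled, and the main step is a Hodge-theoretic negativity lemma for it. We also show that every pluricanonical form on an arbitrary smooth proper $X$ extends to first order. Invariance for arbitrary $X$ remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
Siu proved that the plurigenera $P_m(X)=\dim \rH^0(X,\omega_X^m)$ are constant in smooth projective families of complex manifolds \cite{Siu98,Siu02}; see also \cite{Pau}. His conjecture for K\"ahler families was recently proved by Li--P\u{a}un--Wang--Zhou when the total space is K\"ahler \cite{LPWZ}. For families with K\"ahler fibers, see Hu--Liu \cite{HL} and Li--Rao \cite{LR}. For deformations of a projective variety of general type, see Koll\'ar \cite{Kol}. All these arguments use an ample or K\"ahler class, either to solve an $L^2$ extension problem or to contract the fixed part by a minimal model program. Some hypothesis is necessary over $\mathbb C$. Nakamura found a compact threefold with trivial canonical bundle which deforms to threefolds whose plurigenera all vanish \cite{Nak}.

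Over a $p$-adic field there is reason to hope for more. By a theorem of Scholze \cite{Sch}, the Hodge--de Rham spectral sequence degenerates for \emph{every} smooth proper rigid space. In particular, $P_1$ is constant in every smooth proper family, and Nakamura's example has no $p$-adic counterpart. This raises the following question.

\medskip
\emph{Are the plurigenera constant in every smooth proper family of $p$-adic rigid spaces?}
\medskip

We do not know of any earlier result for $m\geq 2$ on non-algebraic rigid spaces of arbitrary dimension. The injectivity theorems of Murayama \cite{Mur} apply to rigid spaces, but they concern locally projective morphisms.

The closest earlier work is the infinitesimal approach to K\"ahler families. Levine extended pluricanonical forms with smooth zero divisor \cite{Lev}. Cao and P\u{a}un obtained extension to first order, and to higher order under an $L^2$ condition \cite{CP}. To reach all orders by these methods, one needs control of the locus where the pluricanonical divisor is not log canonical. A fixed divisor lies in this locus for all large $m$.

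In this paper we answer the question affirmatively when the fixed locus is a smooth divisor, without contracting that divisor. We do not settle the question in general; Remark \ref{rmk:open} explains what is missing.

\subsection{Main results}
Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field. Let $X$ be a connected smooth proper rigid space over $K$. We use the notation of \S\ref{ssec:notation}.

\begin{dfn}\label{dfn:fixed}
We say that $X$ \emph{has smooth fixed divisor} if, for some $m_0\geq 1$, there is an isomorphism
\[\omega_X^{m_0}\cong M(F),\qquad F=\sum_i\mu_iE_i,\quad \mu_i\geq 1,\]
with the following properties.
\begin{enumerate}
\item The line bundle $M$ is globally generated.
\item The $E_i$ are pairwise disjoint smooth connected divisors. There may be none.
\item The map $\rH^0(X,M^l)\to\rH^0(X,\omega_X^{lm_0})$ is bijective for every $l\geq 1$.
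\end{enumerate}
\end{dfn}

Let $f:\mathcal X\to S$ be a smooth proper morphism to a smooth rigid curve, and suppose that $X$ is its fiber over a point $0\in S(K)$. We say that $P_m$ is \emph{invariant at $0$} if every section of $\omega_X^m$ extends over a neighborhood of $0$, and $P_m(\mathcal X_y)=P_m(X)$ for all $y$ in a Zariski open neighborhood of $0$.

\begin{thm}\label{thm:main}
Suppose that $X$ has smooth fixed divisor, or more generally that $X$ admits a projective bimeromorphic morphism onto a smooth proper rigid space with smooth fixed divisor. Then $P_m$ is invariant at $0$ for every $m\geq 1$.
\end{thm}

Nothing is assumed about the total space, the other fibers, or the formal models of $X$. By Nakamura's example, already the case $F=0$ is false for compact complex manifolds.

\begin{cor}\label{cor:semiample}
If $\omega_X$ is semiample, then there is a neighborhood of $0$ over which all fibers have semiample canonical bundle and all plurigenera are constant.
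\end{cor}

\begin{exam}\label{exam:Hopf}
Take a smooth projective surface with semiample canonical bundle, and let $Y$ be its blow-up at a $K$-point, with exceptional curve $e$. Let $T\to Y$ be the $\mathbb G_m$-torsor of a line bundle of degree $-1$ on $e$. Put $X=T^{\mathrm{an}}/p^{\mathbb Z}$, where $p$ acts by scaling the fibers. Then $X\to Y^{\mathrm{an}}$ is a torsor under a Tate curve, so $\omega_X$ is the pull-back of $\omega_Y$, and $X$ has smooth fixed divisor. This divisor is the Hopf surface $(\mathbb A^2\setminus 0)^{\mathrm{an}}/p^{\mathbb Z}$, which contains no rational curve. Thus the negativity of fixed divisors cannot be obtained from rational curves, as it is in the projective case.
\end{exam}

The same method gives two results with no hypothesis on the moving part. They are $p$-adic versions, free of any K\"ahler condition, of results in \cite{Lev,CP}.

\begin{thm}\label{thm:lc}
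Let $X$ be any connected smooth proper rigid space over $K$.
\begin{enumerate}
\item For every $m\geq 1$, every section of $\omega_X^m$ lifts to every first-order deformation of $X$.
\item Let $0\neq s\in\rH^0(X,\omega_X^{m_0})$ and $\Delta=\frac1{m_0}\dv(s)$. Suppose that $(X,c\Delta)$ is log canonical outside a finite set for some rational $c\geq m_0-1$. Then $P_m$ is invariant at $0$ for $1\leq m\leq c+1$.
\end{enumerate}
\end{thm}

\begin{rmk}
The only $p$-adic input is Theorem \ref{thm:degeneration}, applied to modifications of $X$ and of the $E_i$. The proofs therefore also work for arbitrary small deformations of a compact complex manifold $X$ of Fujiki's class $\mathcal C$.
\end{rmk}

\begin{rmk}\label{rmk:open}
In the situation of Definition \ref{dfn:fixed} we prove that each $E_i$ deforms with $X$. This can fail when the $E_i$ meet, even for projective surfaces. If two blown-up points collide, the fixed divisor $\{xy^2=0\}$ deforms to $\{y(xy-t)=0\}$. Theorem \ref{thm:main} covers that example by blowing down, but we have no argument for intersecting fixed components which cannot be blown down. Nor do we treat base loci of higher codimension beyond Theorem \ref{thm:lc}. We know of no counterexample in these cases.
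\end{rmk}

\subsection{Strategy for the proof and organization of this paper}
A non-zero $m$-canonical form $s$ has a multivalued $m$-th root away from its zeros. This defines a twisted de Rham complex whose last term is $\omega_X^m[1/s]$. The obstruction to lifting $s$ by one order is a class in $\rH^1(X,\omega_X^m)$, so it has an image in the cohomology of this complex.

In \S\ref{sec:Hodge} we deduce from $p$-adic Hodge theory that this image detects all classes coming from a certain multiplier ideal. In \S\ref{sec:obstruction} we show, by d\'evissage along the powers of the deformation parameter, that the image of the obstruction is always zero. Theorem \ref{thm:lc} follows.

These two facts are not enough for Theorem \ref{thm:main}. They allow a lift of $s$ in which a multiple component $\mu_iE_i$ splits into several branches, and after that the multiplier ideal is no longer under control. Such a splitting is measured by a polar part along $E_i$ of order at least two, defined up to simple poles. In \S\ref{sec:polar} we prove that no such polar part exists. The idea is that a suitable power of it would come from a global pluricanonical form which vanishes too little along $E_i$. The induction is carried out in \S\ref{sec:proof}.

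\subsection{Notations}\label{ssec:notation}
Put $n=\dim X$ and $A_k=K[t]/t^k$ for $k\geq1$. A \emph{formal deformation} of $X$ is a compatible system of smooth rigid spaces $X_k$ over $A_k$ with $X_1=X$. We regard sheaves on $X_k$ as sheaves on $X$, and write $\omega_k=\Omega^n_{X_k/A_k}$. By smoothness, $X_k$ is locally isomorphic to $X\times\Sp A_k$.

For a divisor $D$, put $\calO(*D)=\varinjlim_j\calO(jD)$. Cohomology on a proper rigid space commutes with filtered colimits. Indices $\alpha,\beta$ refer to a sufficiently fine finite affinoid covering $\{V_\alpha\}$.

Log resolutions exist by \cite{Tem}. We also use Bertini's theorem for globally generated line bundles on smooth proper spaces. As usual in characteristic zero, it follows from generic smoothness.

\section{Review of logarithmic Hodge theory}\label{sec:Hodge}

\begin{thm}\label{thm:degeneration}
Let $W$ be a smooth proper rigid space over $K$, and let $D=\sum D_i$ be a simple normal crossing divisor. Let $V$ be a line bundle with an isomorphism $V^N\cong\calO(-\sum d_iD_i)$, where $0\leq d_i<N$. Equip $V$ with the induced logarithmic connection, whose residues are $d_i/N$. Then the spectral sequence
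\[E_1^{a,b}=\rH^b(W,\Omega^a_W(\log D)\otimes V)\Longrightarrow \bH^{a+b}(W,\Omega^\bullet_W(\log D)\otimes V)\]
degenerates at $E_1$.
\end{thm}
\begin{proof}
For $V=\calO_W$ with the trivial connection, this is the logarithmic form of Scholze's theorem, proved in \cite{DLLZ} and \cite{LP}. The general case follows by the cyclic covering construction of \cite[\S3]{EV}, as follows.

Let $\pi:W'\to W$ be a toroidal resolution of the normalized cyclic cover defined by $V$, and let $D'=\pi^{-1}(D)_{\mathrm{red}}$. Then $\Omega^a_{W'}(\log D')=\pi^*\Omega^a_W(\log D)$ and $\mathrm R^b\pi_*\calO_{W'}=0$ for $b>0$. Moreover $V$ is a direct summand of $\pi_*\calO_{W'}$, compatibly with the connections. So our spectral sequence is a direct summand of the one for $(W',D')$ with trivial coefficients.
\end{proof}

We shall use the following standard fact twice; see \cite[\S2]{EV}.

\begin{lem}\label{lem:acyclic}
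Let $V$ be a line bundle with an integrable connection having logarithmic poles along $D$. Suppose that its residue along a component $Z$ of $D$ is a non-zero constant. Then the complex $(\Omega^\bullet_W(\log D)\otimes V)|_Z$ is acyclic. This remains true if the connection and the forms are allowed arbitrary poles along a further divisor not containing $Z$.
\end{lem}
\begin{proof}
Choose local coordinates adapted to $D$, with $Z=\{z=0\}$. By Cartan's formula, contraction with $z\partial_z$ is a homotopy between zero and multiplication by the residue.
\end{proof}

\begin{construction}\label{con:DR}
Let $L$ be a line bundle on $X$ and let $0\neq\tau\in\rH^0(X,L^N)$. Put $B=\frac1N\dv(\tau)$, and let $D$ be its support. There is a unique connection $\nabla$ on $L(*D)$ for which $\tau$ is horizontal. If $e$ is a local generator of $L$ and $\tau=ge^N$, then $\nabla e=-\frac1N\dlog g\otimes e$. Denote its de Rham complex by
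\[\DR(\tau)=(\Omega_X^\bullet\otimes L(*D),\nabla).\]
The inclusion of the last term induces a map
\[\cl_\tau:\rH^1(X,\omega_X\otimes L)\longrightarrow \rH^1(X,\omega_X\otimes L(*D))\longrightarrow\bH^{n+1}(X,\DR(\tau)).\]

Let $\nu:W\to X$ be a log resolution of $D$ which is an isomorphism over $X\setminus D$. Put $D_W=\nu^{-1}(D)_{\mathrm{red}}$ and
\[\calJ(\tau)=\nu_*\calO_W(K_{W/X}+D_W-\lceil\nu^*B\rceil)\subset\calO_X.\]
This is the multiplier ideal of $(1-\epsilon)B$ for small $\epsilon>0$. It is the unit ideal wherever $(X,B)$ is log canonical.
\end{construction}

The next statement is a form of the injectivity theorem of Esnault--Viehweg \cite{EV} and Ambro \cite{Amb}.

\begin{prop}\label{prop:injective}
The composite
\[\rH^1(X,\omega_X\otimes L\otimes\calJ(\tau))\longrightarrow\rH^1(X,\omega_X\otimes L)\xrightarrow{\ \cl_\tau\ }\bH^{n+1}(X,\DR(\tau))\]
is injective.
\end{prop}
\begin{proof}
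The line bundle $V=(\nu^*L)(-\lceil\nu^*B\rceil)$ satisfies the hypothesis of Theorem \ref{thm:degeneration}, and
\[\nu_*(\omega_W(D_W)\otimes V)=\omega_X\otimes L\otimes\calJ(\tau).\]
Consider the maps
\begin{align*}
\rH^1(X,\omega_X\otimes L\otimes\calJ(\tau))&\longrightarrow\rH^1(W,\omega_W(D_W)\otimes V)\\
&\longrightarrow\bH^{n+1}(W,\Omega^\bullet_W(\log D_W)\otimes V)\longrightarrow\bH^{n+1}(W,\DR(\nu^*\tau)).
\end{align*}
The first is injective by the Leray spectral sequence, and the second by Theorem \ref{thm:degeneration}. The residues of $V$ lie in $[0,1)$, so each additional pole gives a negative residue. Hence the third map is bijective by Lemma \ref{lem:acyclic}. The composite of the three factors through the map in the statement.
\end{proof}

\section{The twisted de Rham complex and obstruction classes}\label{sec:obstruction}

Fix a formal deformation $(X_k)_k$ of $X$.

\subsection{D\'evissage}
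Let $L_k$ be a line bundle on $X_k$, and let $\tau_k\in\rH^0(X_k,L_k^N)$ have non-zero reduction $\tau$. The formula in Construction \ref{con:DR} defines a complex of flat $A_k$-modules
\[\DR(\tau_k)=\Omega^\bullet_{X_k/A_k}\otimes L_k[1/\tau_k],\]
whose reduction modulo $t$ is $\DR(\tau)$. No equisingularity is required of $\dv(\tau_k)$.

\begin{lem}\label{lem:devissage}
Multiplication by $t^{k-1}$ induces an injection
\[\bH^i(X,\DR(\tau))\longrightarrow\bH^i(X,\DR(\tau_k))\]
for every $i$.
\end{lem}
\begin{proof}
The same formula defines an absolute connection, with de Rham complex
\[\DR^{\mathrm{abs}}=\Omega^\bullet_{X_k/K}\otimes L_k[1/\tau_k].\]
We claim that $\DR^{\mathrm{abs}}\to\DR(\tau)$ is a quasi-isomorphism.

This is a local question. So we may assume that $X_k=X\times\Sp A_k$, that $L_k$ is trivial, and that $\tau_k=\tau(1+t\phi)$ with $\phi\in\calO_{X_k}[1/\tau]$. The finite binomial series $(1+t\phi)^{1/N}$ identifies the connection with the pull-back of the one on $X$. Hence
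\[\DR^{\mathrm{abs}}\cong\DR(\tau)\otimes_K\Omega^\bullet_{A_k/K}.\]
The complex $\Omega^\bullet_{A_k/K}=[K[t]/t^k\to (K[t]/t^{k-1})\,dt]$ is a resolution of $K$, which proves the claim.

Thus $\DR^{\mathrm{abs}}\otimes_KA_k\to\DR(\tau_k)$ is a quasi-isomorphism on each graded piece of the $t$-adic filtration, and so it is a quasi-isomorphism. It identifies the map in the statement with the inclusion of $t^{k-1}\bH^i(X,\DR(\tau))$ into $\bH^i(X,\DR(\tau))\otimes_KA_k$.
\end{proof}

The following consequence is in the style of Deligne's proof that Hodge numbers are constant \cite{Del}.

\begin{prop}\label{prop:linear}
Suppose that $(L,\tau)$ lifts to a pair $(L_{k+1},\tau_{k+1})$ on $X_{k+1}$, and that $(X,\frac1N\dv\tau)$ is log canonical outside a finite set. Then
\[\rH^0(\omega_{k+1}\otimes L_{k+1})\longrightarrow\rH^0(\omega_k\otimes L_k)\]
is surjective.
\end{prop}
\begin{proof}
Let $o\in\rH^1(X,\omega_X\otimes L)$ be the obstruction to lifting a section. By the long exact sequence, $t^ko=0$ in $\rH^1(\omega_{k+1}\otimes L_{k+1})$. Hence $\cl_\tau(o)=0$ by Lemma \ref{lem:devissage}.

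Since $\calO_X/\calJ(\tau)$ has finite support, $o$ comes from $\rH^1(X,\omega_X\otimes L\otimes\calJ(\tau))$. So $o=0$ by Proposition \ref{prop:injective}.
\end{proof}

\subsection{The obstruction to lifting a pluricanonical form}
For $0\neq s\in\rH^0(X,\omega_X^m)$, we apply Construction \ref{con:DR} with
\[L=\omega_X^{m-1},\qquad N=m,\qquad \tau=s^{m-1}.\]
Then $\omega_X\otimes L=\omega_X^m$ and $B=(1-\frac1m)\dv(s)$. We write $\cl_s$ and $\calJ_s$ for $\cl_\tau$ and $\calJ(\tau)$.

Proposition \ref{prop:linear} cannot be used to lift $s$ itself, because it needs $\tau$ on $X_{k+1}$. We gain the missing order by differentiating in $t$. This device goes back to Bloch's work on semiregularity \cite{Blo} and to the $T^1$-lifting principle \cite{Ran92,Kaw92a}.

\begin{prop}\label{prop:semiregular}
Let $s_k\in\rH^0(\omega_k^m)$ lift $s\neq0$, and let $o\in\rH^1(X,\omega_X^m)$ be the obstruction to lifting $s_k$ to $X_{k+1}$. Then $\cl_s(o)=0$. If $k=1$, then $o$ comes from $\rH^1(X,\omega_X^m\otimes\calJ_s)$.
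\end{prop}
\begin{proof}
Choose lifts $s_\alpha\in\omega_{k+1}^m(V_\alpha)$ of $s_k$, and write $s_\beta-s_\alpha=t^ko_{\alpha\beta}$. Trivializations of $X_{k+1}$ over the $V_\alpha$ give derivations $\partial_\alpha:\calO_{X_{k+1}}\to\calO_{X_k}$ with $\partial_\alpha t=1$. The differences $\kappa_{\alpha\beta}=\partial_\beta-\partial_\alpha$ form a cocycle of relative vector fields on $X_k$.

Put $\eta_\alpha=\Lie_{\partial_\alpha}s_\alpha\in\omega_k^m(V_\alpha)$. Then
\begin{equation}\label{eq:derivative}
\eta_\beta-\eta_\alpha=kt^{k-1}o_{\alpha\beta}+\Lie_{\kappa_{\alpha\beta}}s_k.
\end{equation}
For any relative vector field $\kappa$, we have
\[\Lie_\kappa s_k=m\nabla(\iota_\kappa s_k)\quad\text{in }\DR(s_k^{m-1}),\]
where $\iota_\kappa$ contracts the first factor of $\omega_k\otimes\omega_k^{m-1}$. For $m=1$ this is Cartan's formula. For $m\geq2$, adjoin locally a root $\sigma$ of $s_k=\sigma^m$. Then $\sigma^{m-1}$ is horizontal, and both sides equal $m\,d(\iota_\kappa\sigma)\otimes\sigma^{m-1}$.

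Now $(\iota_{\kappa_{\alpha\beta}}s_k)$ is a \v Cech cocycle, and $\nabla\eta_\alpha=0$ for degree reasons. So \eqref{eq:derivative} shows that $kt^{k-1}o$ is a coboundary in the total \v Cech complex of $\DR(s_k^{m-1})$. Lemma \ref{lem:devissage} gives $\cl_s(o)=0$.

Let $k=1$. By \eqref{eq:derivative}, it is enough to show that $\Lie_\kappa s$ is a section of $\omega_X^m\otimes\calJ_s$ for every local vector field $\kappa$. We may assume $m\geq2$. Write $s=g\,v^m$ with $v$ a local generator of $\omega_X$. Then $\Lie_\kappa s\equiv\kappa(g)v^m$ modulo $g$, and $g\in\calJ_s$. Moreover
\[\kappa(g)\,v=g\cdot(\dlog g\wedge\iota_\kappa v).\]
The pull-back to $W$ of the form in parentheses has at most logarithmic poles along $D_W$. As $\nu^*\dv(g)\geq\lceil\nu^*B\rceil$, we get $\kappa(g)\in\calJ_s$. (This containment is well known; see \cite{ELSV}.)
\end{proof}

\begin{lem}\label{lem:formal}
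Let $(X_k)_k$ be the infinitesimal neighborhoods of $X$ in $\mathcal X$. If $\varprojlim_k\rH^0(\omega_k^m)\to\rH^0(X,\omega_X^m)$ is surjective, then $P_m$ is invariant at $0$.
\end{lem}
\begin{proof}
By Kiehl's finiteness and formal function theorems \cite{Kie}, the stalk of $f_*\omega_{\mathcal X/S}^m$ at $0$ surjects onto $\rH^0(X,\omega_X^m)$. Hence the coherent sheaf $\mathrm R^1f_*\omega^m_{\mathcal X/S}$ has no torsion at $0$. Away from the support of its torsion, $P_m(\mathcal X_y)$ equals the rank of $f_*\omega^m_{\mathcal X/S}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lc}}]
Item (1) follows from Propositions \ref{prop:semiregular} and \ref{prop:injective}.

For Item (2), the sheaf $\calO_X/\calJ_s$ has finite support because $c\geq m_0-1$. So every class in $\rH^1(X,\omega_X^{m_0})$ comes from $\rH^1(X,\omega_X^{m_0}\otimes\calJ_s)$. The same two propositions then give compatible lifts $s_k$ of $s$ for all $k$.

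For $m\leq c+1$, apply Proposition \ref{prop:linear} to $L_k=\omega_k^{m-1}$ and $\tau_k=s_k^{m-1}$, with $N=m_0$. The associated divisor is $(m-1)\Delta$. We conclude by Lemma \ref{lem:formal}.
\end{proof}

\section{Polar parts along the fixed divisor}\label{sec:polar}

In this section $X$ has smooth fixed divisor, and we keep the notation of Definition \ref{dfn:fixed}. After replacing $m_0$ by a multiple, we assume $m_0\geq 2$. Put
\[a_i=\mu_i/m_0,\qquad b_i=\lfloor a_i\rfloor+1,\qquad \theta_i=b_i-a_i\in(0,1],\]
and
\[E=\sum_iE_i,\qquad G=\sum_ib_iE_i.\]
Our goal is the following negativity lemma.

\begin{prop}\label{prop:negativity}
For every $l\geq1$, we have
\[\rH^0(E,M^l(E)|_E)=0\qquad\text{and}\qquad\rH^0\bigl(X,M^l(*E)/M^l(E)\bigr)=0.\]
Consequently the maps
\[\rH^1(X,M^l)\longrightarrow\rH^1(X,M^l(E))\longrightarrow\rH^1(X,M^l(G))\]
are injective.
\end{prop}

The idea of lifting sections through infinitesimal neighborhoods of a pluricanonical divisor by Hodge theory comes from the work of Miyaoka \cite{Miy} and Kawamata \cite{Kaw92b} on abundance. In their setting the normal bundle is torsion. Here we assume nothing about it.

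\subsection{Poles of large order}

\begin{lem}\label{lem:large}
For every $l\geq1$, we have $\rH^0\bigl(X,M^l(*E)/M^l(G)\bigr)=0$.
\end{lem}
\begin{proof}
We first show that $\rH^0(X,M^l(*E))=\rH^0(X,M^l)$. Let $g\in\rH^0(X,M^l(eE))$ with $e\geq 1$. Choose $h\in\rH^0(X,M)$ which does not vanish identically on any $E_i$. Then $gh^e$ is a section of $M^{l+e}((l+e)F)$. It has no poles by Definition \ref{dfn:fixed}(3), so $g$ has none.

It remains to prove that $\rH^1(X,M^l(G))\to\rH^1(X,M^l(*E))$ is injective. Put $L=M^l(G)\otimes\omega_X^{-1}$. Then
\begin{equation}\label{eq:L}
L^{m_0}\cong M^{lm_0-1}\Bigl(\sum_im_0\theta_iE_i\Bigr).
\end{equation}
A general section of $M^{lm_0-1}$, with divisor $H$, gives a section $\tau$ of $L^{m_0}$ with
\[B=\sum_i\theta_iE_i+\tfrac1{m_0}H.\]
This divisor has simple normal crossing support and coefficients at most $1$. So $\calJ(\tau)=\calO_X$, and $\cl_\tau$ is injective by Proposition \ref{prop:injective}. Since every $\theta_i$ is positive, $\cl_\tau$ factors through $\rH^1(X,M^l(*E))$.
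\end{proof}

\subsection{A residue calculation}
Fix a component $Z=E_i$, and write $b=b_i$ and $\theta=\theta_i$. Cover $Z$ by affinoids $V_\alpha\subset X$ which do not meet the other components of $E$.

Let $j\geq2$. Suppose that we are given sections $g_\alpha\in\rH^0(V_\alpha,M^l(jZ))$ such that each $g_\beta-g_\alpha$ is a section of $M^l(Z)$. Their leading coefficients glue to a section
\[u\in\rH^0(Z,M^l(jZ)|_Z),\]
which we assume to be non-zero. The images of the differences $g_\beta-g_\alpha$ in $M^l(Z)|_Z$ form a cocycle $(e_{\alpha\beta})$.

\begin{lem}\label{lem:residue}
Suppose that $b=(r-1)j$ for an integer $r\geq 2$. Then the class of $(u^{r-1}e_{\alpha\beta})$ in $\rH^1(Z,M^{rl}((b+1)Z)|_Z)$ is zero.
\end{lem}
\begin{proof}
Put $L=M^{rl}(G)\otimes\omega_X^{-1}$. By adjunction,
\[M^{rl}((b+1)Z)|_Z=\omega_Z\otimes L|_Z.\]
We shall apply Proposition \ref{prop:injective} on $Z$.

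By \eqref{eq:L}, with $rl$ in place of $l$, there is an isomorphism near $Z$
\[L^{jm_0}\cong\bigl(M^l(jZ)\bigr)^{m_0\theta}\otimes M^{N'},\qquad N'=j(rlm_0-1)-lm_0\theta>0.\]
Let $h\in\rH^0(X,M^{N'})$ be general, and put $\tau_\alpha=g_\alpha^{m_0\theta}h\in L^{jm_0}(V_\alpha)$. These sections restrict on $Z$ to the global section $\tau_Z=u^{m_0\theta}h|_Z$, whose associated divisor is
\[B_Z=\frac\theta j\dv(u)+\frac1{jm_0}\dv(h|_Z).\]
On a fixed log resolution of $\dv(u)$, the divisor of $h$ is smooth and transversal to the pull-back of $\dv(u)$. As $\theta/j\leq1$, the ideal $\calJ(\tau_Z)$ contains the ideal of $\dv(u)$. Since $r\geq2$, our cocycle therefore takes values in $\omega_Z\otimes L|_Z\otimes\calJ(\tau_Z)$. So it suffices to prove that
\begin{equation}\label{eq:goal}
\cl_{\tau_Z}(u^{r-1}e_{\alpha\beta})=0\quad\text{in }\bH^n(Z,\DR(\tau_Z)).
\end{equation}

Let $I=\calO(-Z)$ and $R=(\calO_X/I^j)[1/\tau_\alpha]$. This sheaf is independent of $\alpha$, because the $\tau_\alpha$ agree modulo the nilpotent ideal $I$. On overlaps we can write
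\[g_\beta=(1+\epsilon_{\alpha\beta})g_\alpha,\qquad \epsilon_{\alpha\beta}\in I^{j-1}R.\]
Since $j\geq2$, we have $(I^{j-1}R)^2=0$. In particular, rational powers of $1+\epsilon_{\alpha\beta}$ are defined.

Let $\nabla_\alpha$ be the connection on $L[1/\tau_\alpha]$ for which $\tau_\alpha$ is horizontal. It has no pole along $Z$. Twist it by the canonical logarithmic connection on $\calO((j-1)Z)$. The result preserves the $I$-adic filtration, and so defines a complex
\[Q_\alpha=\Omega_X^\bullet(\log Z)\otimes L((j-1)Z)\otimes R\]
on $V_\alpha$. We have $\nabla_\beta=\nabla_\alpha-\frac\theta j\dlog(1+\epsilon_{\alpha\beta})$. Hence multiplication by $(1+\epsilon_{\alpha\beta})^{-\theta/j}$ is an isomorphism of complexes $Q_\beta\to Q_\alpha$. These isomorphisms satisfy the cocycle condition, so the $Q_\alpha$ glue to a complex $Q$ supported on $Z$.

On the subcomplex
\[Q_0=I^{j-1}Q=(\Omega_X^\bullet(\log Z)\otimes L)|_Z[1/\tau_Z]\]
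the gluing maps are the identity. The other graded pieces of the $I$-adic filtration have residues $-1,\dots,-(j-1)$. They are acyclic by Lemma \ref{lem:acyclic}, so $Q_0\to Q$ is a quasi-isomorphism. The Poincar\'e residue is a morphism of complexes
\[\mathrm{Res}:Q_0\longrightarrow\DR(\tau_Z)[-1].\]

Since $rj=b+j$, the section $g_\alpha^r$ of $M^{rl}(rjZ)=\omega_X\otimes L(jZ)$ defines an element of $Q_\alpha$ of top degree $n$. The \v Cech coboundary of this cochain, computed in $Q_\alpha$, is
\[(1+\epsilon_{\alpha\beta})^{-\theta/j}g_\beta^r-g_\alpha^r=\Bigl(r-\frac\theta j\Bigr)\epsilon_{\alpha\beta}\,g_\alpha^r=\Bigl(r-\frac\theta j\Bigr)g_\alpha^{r-1}(g_\beta-g_\alpha).\]
This cocycle takes values in $Q_0$, and by construction its class in $\bH^{n+1}(Q_0)=\bH^{n+1}(Q)$ is zero. Its residue is $(r-\theta/j)u^{r-1}e_{\alpha\beta}$, up to sign. As $r-\theta/j\neq0$, we obtain \eqref{eq:goal}.
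\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:negativity}}]
Both sheaves are direct sums over the components of $E$. So we fix a component $Z$ as above.

Suppose that $M^l(Z)|_Z$ has a non-zero section. Lift it to sections $g_\alpha$ of $M^l(Z)$, whose differences have no pole. Then $g_\alpha^{b+1}$ has a pole of order $b+1$, while $g_\beta^{b+1}-g_\alpha^{b+1}$ has a pole of order at most $b$. This gives a non-zero section of $M^{(b+1)l}(*Z)/M^{(b+1)l}(bZ)$, contradicting Lemma \ref{lem:large}.

Suppose next that $M^l(*Z)/M^l(Z)$ has a non-zero section, with a pole of exact order $j\geq2$. Represent it by sections $g_\alpha$ as before Lemma \ref{lem:residue}. By Lemma \ref{lem:large}, we have $j\leq b$. Let $r\geq2$ be the least integer with $rj>b$. Then $g_\alpha^r$ has a pole of exact order $rj$, and $g_\beta^r-g_\alpha^r$ has a pole of order at most $(r-1)j+1$.

If $(r-1)j<b$, then the $g_\alpha^r$ define a non-zero section of $M^{rl}(*Z)/M^{rl}(bZ)$. This again contradicts Lemma \ref{lem:large}.

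If $(r-1)j=b$, then they define a section of $M^{rl}(*Z)/M^{rl}((b+1)Z)$, which is non-zero because $rj\geq b+2$. The obstruction to lifting it to $M^{rl}(*Z)/M^{rl}(bZ)$ is the class of
\[g_\beta^r-g_\alpha^r\equiv r\,u^{r-1}e_{\alpha\beta}\]
in $\rH^1(Z,M^{rl}((b+1)Z)|_Z)$. It vanishes by Lemma \ref{lem:residue}. So a lift exists, and it contradicts Lemma \ref{lem:large}.

The last assertion follows from the long exact sequences, since $M^l(G)/M^l(E)$ is a subsheaf of $M^l(*E)/M^l(E)$.
\end{proof}

\section{Invariance of plurigenera: Proof of Theorem \ref{thm:main}}\label{sec:proof}

The main theorem follows from a statement about formal deformations.

\begin{thm}\label{thm:formal}
Suppose that $X$ has smooth fixed divisor, and let $(X_k)_k$ be a formal deformation of $X$. Then the $E_i$ lift compatibly to relative Cartier divisors on the $X_k$. Moreover
\[\varprojlim_k\rH^0(\omega_k^m)\longrightarrow\rH^0(X,\omega_X^m)\]
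is surjective for every $m\geq1$.
\end{thm}

We first deduce the results of the introduction. The blowing down of deformations used below is standard; compare \cite{Ran91}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $\pi:X\to X'$ be a projective bimeromorphic morphism, possibly the identity, where $X'$ has smooth fixed divisor. By relative GAGA and the corresponding theorem for excellent regular schemes \cite{CR}, we have $\pi_*\calO_X=\calO_{X'}$ and $\mathrm R^i\pi_*\calO_X=0$ for $i>0$. Let $X_k$ be the infinitesimal neighborhoods of $X$ in $\mathcal X$. By induction on $k$, the sheaf $\pi_*\calO_{X_k}$ is flat over $A_k$, with reduction $\calO_{X'}$.

Let $V'\subset X'$ be an affinoid with an \'etale map to a polydisc. Its coordinates lift to functions on $X_k$ over $\pi^{-1}(V')$. By \'etaleness, they extend $\pi$ to a morphism into $V'\times\Sp A_k$. The induced map $\calO_{V'}\otimes A_k\to\pi_*\calO_{X_k}$ is an isomorphism, since both sides are flat and it is an isomorphism modulo $t$.

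These charts glue to a formal deformation $(X'_k)_k$ of $X'$, with compatible morphisms $X_k\to X'_k$ extending $\pi$. Pull-back identifies $\rH^0(X',\omega_{X'}^m)$ with $\rH^0(X,\omega_X^m)$. So Theorem \ref{thm:formal} for $X'$ shows that every $m$-canonical form on $X$ lifts compatibly to all $X_k$. Now apply Lemma \ref{lem:formal}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:semiample}}]
Extend sections generating some $\omega_X^m$. By properness, they generate $\omega^m_{\mathcal X/S}$ over a connected neighborhood of $0$. Theorem \ref{thm:main} applies at every classical point of this neighborhood, after a finite extension of $K$. So every plurigenus is locally constant there for the Zariski topology, and hence constant.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:formal}}]
Keep the notation of \S\ref{sec:polar}. The case $m=1$ of the surjectivity is Proposition \ref{prop:linear} with $L=\calO_X$ and $\tau=1$. So let $m\geq2$, and choose $l$ with $q:=lm_0\geq m$. By Bertini's theorem there are sections $h_1,\dots,h_d$ generating $M^l$ such that each $\dv(h_\lambda)+E$ is a reduced simple normal crossing divisor.

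We construct the following data by induction on $k$, compatibly with reduction:
\begin{itemize}
\item relative Cartier divisors $E_{i,k}\subset X_k$ lifting the $E_i$;
\item sections $h_{\lambda,k}$ of $\omega_k^q(-lF_k)$ lifting the $h_\lambda$, where $F_k=\sum_i\mu_iE_{i,k}$.
\end{itemize}
Suppose that they are given on $X_k$. Let $s_{\lambda,k}\in\rH^0(\omega_k^q)$ be the image of $h_{\lambda,k}$, and let $s_\lambda$ be its reduction. The divisor of $s_\lambda$ is $lF+\dv(h_\lambda)$. Since $\lceil(q-1)a_i\rceil=l\mu_i-\lfloor a_i\rfloor$, we have
\[\omega_X^q\otimes\calJ_{s_\lambda}=M^l(G).\]
Propositions \ref{prop:injective}, \ref{prop:semiregular} and \ref{prop:negativity} therefore give the following.
\begin{itemize}
\item[$(\ast)$] If a class in $\rH^1(X,M^l)$ or in $\rH^1(X,M^l(E))$ maps to the obstruction class of $s_{\lambda,k}$ in $\rH^1(X,\omega_X^q)$, then it is zero.
\end{itemize}

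\emph{Step 1: lifting the divisors.}
We may assume that each $V_\alpha$ meets at most one $E_i$. Choose a lift $z_\alpha$ to $X_{k+1}$ of a local equation of $E_{i,k}$, and put $z_\alpha=1$ if $V_\alpha$ does not meet $E$. On overlaps,
\[z_\beta=w_{\alpha\beta}(z_\alpha+t^k\xi_{\alpha\beta})\]
with $w_{\alpha\beta}$ a unit. The sections $\bar\xi_{\alpha\beta}=\xi_{\alpha\beta}/z_\alpha$ of $\calO(E)|_E$ form the obstruction cocycle for lifting the $E_{i,k}$.

Choose local lifts of $s_{\lambda,k}$ which are divisible by $z_\alpha^{l\mu_i}$. Since $t^{2k}=0$ on $X_{k+1}$, their differences are $t^k$ times a cocycle with values in
\[\omega_X^q(-lF+E)=M^l(E).\]
The restriction of this cocycle to $E_i$ is $l\mu_i\,h_\lambda\bar\xi_{\alpha\beta}$. By $(\ast)$, the cocycle is a coboundary. So there are sections $\zeta_{\lambda,\alpha}$ of $M^l(E)|_E$ with
\[h_\lambda\bar\xi_{\alpha\beta}=\zeta_{\lambda,\beta}-\zeta_{\lambda,\alpha}.\]

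For two indices $\lambda,\lambda'$, the sections $h_{\lambda'}\zeta_{\lambda,\alpha}-h_\lambda\zeta_{\lambda',\alpha}$ glue to a global section of $M^{2l}(E)|_E$. It is zero by Proposition \ref{prop:negativity}. As the $h_\lambda$ generate $M^l$, there are unique sections $\zeta_\alpha$ of $\calO(E)|_E$ with $\zeta_{\lambda,\alpha}=h_\lambda\zeta_\alpha$ for all $\lambda$. Then $\bar\xi_{\alpha\beta}=\zeta_\beta-\zeta_\alpha$. Hence the $E_{i,k}$ lift to divisors $E_{i,k+1}$.

\emph{Step 2: lifting the moving part.}
The obstruction to lifting $h_{\lambda,k}$ to a section of $\omega_{k+1}^q(-lF_{k+1})$ lies in $\rH^1(X,M^l)$, and it maps to the obstruction class of $s_{\lambda,k}$. So it vanishes by $(\ast)$. This completes the induction.

\emph{Step 3: lifting all $m$-canonical forms.}
Put $c_i=\lceil(m-1)a_i\rceil-1\geq0$ and
\[L_k=\omega_k^{m-1}\Bigl(-\sum_ic_iE_{i,k}\Bigr).\]
The section $s_{1,k}^{m-1}$ vanishes along $q(m-1)a_iE_{i,k}$, so it defines a section $\tau_k$ of $L_k^q$. The divisor associated with its reduction is
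\[B=\sum_i\bigl((m-1)a_i-c_i\bigr)E_i+\frac{m-1}q\dv(h_1).\]
It has simple normal crossing support and coefficients in $(0,1]$, so $(X,B)$ is log canonical. By Proposition \ref{prop:linear}, every section of
\[\omega_X\otimes L_1=\omega_X^m\Bigl(-\sum_ic_iE_i\Bigr)\]
lifts compatibly to sections of $\omega_k\otimes L_k\subset\omega_k^m$.

Finally, let $s\in\rH^0(X,\omega_X^m)$ be arbitrary. By Definition \ref{dfn:fixed}(3), the form $s^{m_0}$ vanishes along $mF$. So $s$ vanishes along $E_i$ to order at least $ma_i\geq c_i$. It is therefore a section of $\omega_X\otimes L_1$, and it lifts to all orders.
\end{proof}

\end{document}
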